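# Exact Soliton Phases in the Canonical Phase Diagram of the 1-D Falicov–Kimball Model at T=0

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spinless Falicov–Kimball chain is studied at zero temperature and weak coupling $U$, with no restriction on the ion configurations. By comparing configurations of bounded period numerically, Gajek, Jędrzejewski and Lemański found families of generalized most homogeneous phases. We prove that near half filling these are true ground states. For every odd integer $k$, and all $U$ below a threshold depending only on $k$, the canonical ground state on the segment
$$\tfrac12-\rho_i=k(\tfrac12-\rho_e),\qquad 0<|\tfrac12-\rho_e|\le \frac{U}{100\log(1/U)}$$
is unique. It is the most homogeneous arrangement of $|k|$-molecules in the checkerboard. It is an insulator, periodic at rational densities and quasiperiodic at irrational ones. The density is a complete devil's staircase in the chemical potential.

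## 1. The model and the method

This work takes up the study of Gajek, Jędrzejewski and Lemański [1], which continued that of Gruber, Ueltschi and Jędrzejewski [2]. The Hamiltonian is
$$H=-\sum_x\left(a_x^*a_{x+1}+a_{x+1}^*a_x+Uw(x)a_x^*a_x\right),\qquad w(x)\in\{0,1\},\quad U>0. \tag{1}$$
The restricted phase diagrams of [1] contain new families of phases $[p/q]_{h/k}$ and $[p/q]^*_{h/k}$, seen for $k=3,5,7$. Such diagrams cannot show that a phase is stable against all competitors.

Kennedy and Lieb [3] and Brandt and Schmidt [4] proved that the checkerboard is the ground state at $\rho_e=\rho_i=1/2$. For large $U$, Lemberger [5] found the neutral ground state of density $p/q$, with a threshold that grows with $q$. Segregation at large $U$ is proved in [5, 6], and a devil's staircase was derived to leading order in $1/U$ in [7]. At weak coupling, Freericks, Gruber and Macris [8] treated $\rho_e=p/q$ by perturbation theory for $Uq\ll1$; see the reviews [9, 10]. Here $U$ is fixed and the period is arbitrarily large.

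Put $u=U/2$, $s_x=1-2w(x)$ and $\sigma_x=(-1)^xs_x$, so that $\sigma$ is constant in a checkerboard. The one-particle operator, shifted by $u$, is $\mathsf h(s)=T+us$, where $T$ is the hopping matrix. Write $\mu_e=-u-m$ and $\mu_i=-u+\nu$. Up to a term independent of $s$, a finite chain with free ends has grand-canonical energy
$$\Omega(s)=-\tfrac12\operatorname{Tr}|\mathsf h(s)+m|+\tfrac\nu2\sum_xs_x. \tag{2}$$

A *state* is a translation invariant probability measure $P$ on configurations. This includes periodic phases, aperiodic phases and all mixtures. Let $f(P)$ be the mean of (2) per site in the infinite chain. A *ground state* minimizes $f$, and $f_{\min}$ is the minimum. Since $f$ is affine and continuous, ground states exist and are mixtures of ergodic ground states.

A *canonical ground state* minimizes the Fermi sea energy density at given $(\rho_e,\rho_i)$. By the Legendre transformation, a unique ground state is also the unique canonical ground state at its own densities.

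Unless stated otherwise, $z=-m+iy$. If $s'$ and $s$ differ on a finite set, Coulson's integral formula gives their energy difference:
$$\Omega(s'|s)=-\frac1\pi\int_0^\infty\log|D|\,dy+\frac\nu2\sum_x(s'_x-s_x),\qquad D=\det\left[(\mathsf h(s')-z)(\mathsf h(s)-z)^{-1}\right]. \tag{3}$$
We call $s$ a *ground configuration* if $\Omega(s'|s)\ge0$ for all such $s'$.

Next cut two configurations at a bond, $s=LR$ and $s'=L'R'$. Let $M_L,M_R,\dots$ be the Green functions of the four pieces at their end sites. Exchanging the right halves changes the total energy by
$$X(s,s')=-\frac1\pi\int_0^\infty\log\left|\frac{(1-M_LM_{R'})(1-M_{L'}M_R)}{(1-M_LM_R)(1-M_{L'}M_{R'})}\right|dy. \tag{4}$$
The integrands in (3) and (4) are $O(1+|\log y|)$ for small $y$ and $O(y^{-2})$ for large $y$. Hence both quantities depend uniformly continuously on the surrounding configuration, finite or infinite.

**Lemma 1.** The support of a ground state consists of ground configurations. Moreover, let $P,P'$ be ergodic, and let $\alpha,\alpha'$ be words on $[-\ell,\ell]$ such that $X\le-c$ at the bond $(0,1)$ for all their extensions. Then
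$$f(P)+f(P')\ge2f_{\min}+c\,\frac{\min\{P(\alpha),P'(\alpha')\}}{2\ell+1}. \tag{5}$$

*Proof.* Repeating a word of length $L$ periodically shows that its energy is at least $Lf_{\min}-1$. A modification that lowers the energy does so at every occurrence of a suitable finite word. Applying it at disjoint occurrences in a long typical word proves the first claim. For (5), take long typical words of $P$ and $P'$, and mark equally many disjoint occurrences of $\alpha$ and $\alpha'$. Exchange the tails at each pair of marks in turn. ∎

The proof of the main theorem proceeds through three scales. On the scale $1/u$, a sharp inequality shows that domain walls stay far apart. On the lattice scale, a long-range Ising problem fixes the shape of each wall. On the largest scale, an exchange inequality orders the walls.

Several ideas are borrowed. Walls of charge one half go back to [11]. The use of monotonicity of Birman–Schwinger eigenvalues follows Hundertmark, Lieb and Thomas [12], although the monotonicity needed here is a different one. The exchange and staircase arguments follow the pattern of [13, 14].

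## 2. The soliton phases and their ions' configurations

A bond $(x,x+1)$ is a *defect* of charge $s_x$ if $s_x=s_{x+1}$, that is, if $\sigma$ changes sign there. For odd $k$, a *$k$-soliton* is a maximal run of $|k|$ defects of charge $\operatorname{sgn}k$. The *gap* between neighbouring solitons is the distance between their nearest defects.

Take a block of $|k|$ holes if $k>0$, or of $|k|$ ions if $k<0$. Separate successive copies of it by
$$a_i=\lfloor(i+1)\omega+t\rfloor-\lfloor i\omega+t\rfloor$$
cells $[\bullet\circ]$, with $t$ uniform in $[0,1)$. The corresponding state is denoted $P_{k,\omega}$. It consists of $k$-solitons with gaps $2a_i+1$ and density $n=1/(|k|+2\omega)$. We shall see that its particle densities are
$$\rho_e=\tfrac12-\tfrac n2,\qquad \rho_i=\tfrac12-\tfrac{kn}2. \tag{6}$$
For rational $\omega$, this is the phase obtained in [1] by Farey concatenation of the two cells. With $|k|=2h+1$, it is $[p/q]_{h/k}$ for $k\ge3$ and the adjoint phase for $k\le-3$. The case $k=1$ is the neutral most homogeneous phase.

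The energy of any finite set of defects can be computed exactly. For $z\notin(-\infty,-u]\cup[u,\infty)$, define $\kappa$ and $\theta$ by
$$2\sinh\kappa=\sqrt{u^2-z^2},\quad \operatorname{Re}\kappa>0,\qquad u=2\sinh\kappa\cosh\theta,\quad z=2\sinh\kappa\sinh\theta. \tag{7}$$
The Green functions of the half-lines $[x,\infty)$ obey $M_x=(us_x-z-M_{x+1})^{-1}$. Substitute
$$M_x=s_xe^{s_x\theta}\,\frac{e^{-\kappa}-s_xr_x}{1+s_xe^{-\kappa}r_x}. \tag{8}$$
Then $r_x=e^{-2\kappa}r_{x+1}$ across an ordinary bond, and $r=0$ in a checkerboard. Across a defect of charge $\pm1$ we have $r_x=e^{-2\kappa}S_\pm(r_{x+1})$, where the unimodular matrices
$$S_\pm=\frac1{\cosh\kappa}\begin{pmatrix}\sinh(\theta\pm\kappa)&-\cosh\theta\\ \cosh\theta&\sinh(\pm\kappa-\theta)\end{pmatrix},\qquad S_0=\begin{pmatrix}\sinh\theta&-\cosh\theta\\ \cosh\theta&-\sinh\theta\end{pmatrix} \tag{9}$$
act as Möbius maps. Note that $S_0^2=-1$. Left half-lines are treated in the same way.

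Let $E=\operatorname{diag}(e^{-2\kappa},1)$. For $N$ defects with matrices $S^{(j)}$, successive distances $d_j$ and total charge $q$, put
$$F_s=\left[S^{(1)}E^{d_1}S^{(2)}\cdots S^{(N)}\right]_{22},\qquad \mathcal E(s)=-\frac1\pi\int_0^\infty\log|F_s|\,dy+\frac{\nu q}2. \tag{10}$$
The function $F_s$ is the normalized Wronskian of the two decaying solutions, so its zeros are the eigenvalues of $\mathsf h(s)$. For a finite modification, $D=\pm F_{s'}/F_s$ and $\Omega(s'|s)=\mathcal E(s')-\mathcal E(s)$. At an ordinary bond,
$$F_{LR}=F_LF_R\,(1-r_Lr_R), \tag{11}$$
where each half is continued by a checkerboard. Thus $M$ may be replaced by $r$ in (4) when $s$ and $s'$ share such a bond.

Let $e_k$ be the energy (10) of one $k$-soliton. For $k=\pm1$ we have $F=\sinh(\pm\kappa-\theta)/\cosh\kappa$. At $m=0$,
$$|F|^2=\frac{(y^2+\varepsilon_-^2)(y^2+\varepsilon_+^2)}{(y^2+u^2)(y^2+u^2+4)},\qquad \varepsilon_\pm=\sqrt{1+u^2}\pm1 .$$
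By the Cauchy–Riemann equations, $\partial_me_k=\pi^{-1}[\arg F]_{y=0}^\infty$.

The Green function at either site of the defect is $1/(2\sinh(\pm\kappa-\theta))$, and it has positive imaginary part. So the slope is $-1/2$ where $F(-m)>0$ and $+1/2$ where $F(-m)<0$. The zero of $F$ is at $\pm\varepsilon_-$. Hence, for $\varepsilon_-<m<u$,
$$2e_1=u+\sqrt{u^2+4}-2\sqrt{u^2+1}-m+\nu,\qquad e_1-e_{-1}=\nu-\varepsilon_- . \tag{12}$$

Finally, for odd $q$ set
$$J_*(r)=\frac1{2\pi}\int_0^\infty\frac{e^{-2tr}}{\cosh t}\,dt,\qquad H_q=2\sum_{\substack{0<r<|q|\\ r\text{ odd}}}(|q|-r)J_*(r),\qquad\lambda_q=H_{q+2}-H_q. \tag{13}$$
The $\lambda_q$ increase strictly from $-\infty$ to $\infty$; for instance $\lambda_{-1}=0$ and $\lambda_1=4/\pi-1$. If $\lambda_{k-2}<\lambda<\lambda_k$, then $k$ is the only minimizer of $H_q-\lambda q/2$. In particular $\lambda k-2H_k\ge0$.

## 3. Main results and their proofs

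**Theorem.** Let $k$ be odd, fix $\lambda\in(\lambda_{k-2},\lambda_k)$, and put $\nu=u^2(\frac12-\lambda)$. There is $U_0>0$ such that the following holds for $0<U<U_0$.

(i) The soliton energy $e_k$ vanishes at a point $m_k=u-u^2(\frac14+\lambda k-2H_k)+o(u^2)$. For $|m-m_k|\le u^4$ the ground state is unique. It is the checkerboard if $m\le m_k$, and a phase $P_{k,\omega}$ if $m>m_k$. The Fermi level lies in a spectral gap, and (6) holds.

(ii) The soliton density $n(m)$ is continuous and nondecreasing. It takes each rational value inside its range on an interval of positive length. It is rational for almost every $m$.

(iii) If $0<\frac12-\rho_e\le U/(100\log(1/U))$ and $\frac12-\rho_i=k(\frac12-\rho_e)$, the only canonical ground state is $P_{k,\omega}$ with $|k|+2\omega=1/(1-2\rho_e)$.

The case $\rho_e>1/2$ follows from the inversion symmetry about $(1/2,1/2)$.

The proof occupies points 1–8. Constants $c,C>0$ may depend on $\lambda$. Throughout,
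$$u-(1+\lambda k-2H_k)u^2\le m\le u-u^2/8. \tag{14}$$

**1. Estimates valid for all configurations.** Let $G_v$ be the resolvent of $T+v$ on the line or a half-line, where $|v|\le u$. Write $y=2\sinh\kappa_0$. On the line, $G^0=(T-iy)^{-1}$ has kernel $i^{1+|r|}e^{-\kappa_0|r|}/\sqrt{4+y^2}$. On a half-line its modulus is at most twice as large. With $\tilde v=v+m$,
$$G_v=G^0-G^0\tilde vG^0+G^0\tilde vG_v\tilde vG^0. \tag{15}$$
Since $\|G^0\delta_x\|^2\le C/y$, the last two terms have diagonal elements $O(u/y)$ and $O(u^2/y^2)$. Inserting the Combes–Thomas weight $e^{cy|x-x'|}$ gives
$$|G_v(x,x')|\le C(1+u/y)^2e^{-cy|x-x'|},\qquad y\le1. \tag{16}$$

Put $\operatorname{dist}_x(v,v')=\sum_{x'}e^{-u|x'-x|}|v_{x'}-v'_{x'}|$. Then (16) and the resolvent identity imply the following.

$(*)$ As $\operatorname{dist}_x(v,v')\to0$, we have $G_v(x,x)-G_{v'}(x,x)\to0$. This is uniform in $u$ and for $y/u$ in compact subsets of $(0,\infty)$.

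*(a) Always $|X|\le Cu$. Moreover $X/u\to0$ if the two right halves, or the two left halves, approach each other in $\operatorname{dist}$ at the cut.*

The ratio in (4) equals
$$1+\frac{(M_L-M_{L'})(M_R-M_{R'})}{(1-M_LM_R)(1-M_{L'}M_{R'})}.$$
For $y\ge Cu$ each $M$ is $ie^{-\kappa_0}+O(u/y)$, so the ratio is $1+O(u^2/y^2)$. For $y\le Cu$, both $M$ and $1/M$ are $O(u^2/y^2)$, by (16) and the recursion. Hence $|1-M_LM_R|=|M_R/G(x,x)|$ lies between $c(y/u)^4$ and $C(u/y)^4$. Now (a) follows from $(*)$ and dominated convergence.

Replacing the configuration on one side of a modification changes (3) by a quantity of the form $\pm X$. So (a) controls such replacements.

For $y\le Yu$, transfer matrices over $\Lambda/u$ sites are bounded in terms of $\Lambda$ and $Y$. Writing $D$ as a ratio of Wronskians and using the same bounds on $M$, we get, for a modification within such an interval,
$$\big|\log|D|\big|\le C_{\Lambda,Y}\left(1+\log_+(u/y)\right),\qquad y\le Yu. \tag{17}$$

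For $1\le Y\le1/u$ define
$$J_Y(r)=\frac1\pi\int_{Yu}^\infty\frac{e^{-2\kappa_0|r|}}{4+y^2}\,dy,\qquad H_Y(\sigma)=2\sum_{x<x'}J_Y(x'-x)\,\mathbf 1[\sigma_x\ne\sigma_{x'}]. \tag{18}$$
Only differences $\Delta H_Y$ are used, and the index is dropped when $Y=1$. The function $J$ decreases and tends to $J_*$ as $u\to0$. It satisfies $J(r)\le Ce^{-cur}/r$ for $r\ge1$, and $J(r)\ge c/r$ for $1\le r\le1/u$.

Let $s'$ differ from $s$ on a finite set $A$, and let $\Delta q=\sum(s'_x-s_x)$.

*(b) The part $y\ge Yu$ of (3), together with the $\nu$ term, equals $u^2\Delta H_Y+O(u^2|A|/Y)+O(u^2|\Delta q|)$.*

*(c) $\Omega(s'|s)=u^2\Delta H+O(u^2|A|)$.*

*(d) Suppose that, for each $x\in A$, both $us$ and $us'$ are within $\operatorname{dist}_x\le\delta$ of one configuration whose only defect is next to $x$. Then, as $u,\delta\to0$,*
$$\Omega(s'|s)=u^2(\Delta H-\tfrac\lambda2\Delta q)+o(u^2|A|).$$

To prove these, interpolate linearly between the two potentials. The derivative of $\log D$ is $\sum_xu(s'_x-s_x)G_v(x,x)$. By (15),
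$$-\frac1\pi\int_{Yu}^\infty\operatorname{Re}G_v(x,x)\,dy=-\sum_r(-1)^rJ_Y(r)(v_{x+r}+m)+O(u/Y),$$
and $\sum_r(-1)^rJ_Y(r)=O(1)$. This gives (b).

Next, $|\arctan(b/e)-be/(e^2+b^2)|\le Cb^2/(e^2+b^2)$ for real $e\neq0$ and $b>0$. The spectral theorem therefore gives
$$\left|\int_0^b\operatorname{Re}G_v(x,x)\,dy\right|\le Cb\,|G_v(x,x;-m+ib)|.$$
Taking $b=u$ proves (c).

For (d), consider the remainder
$$R_v(x)=-\frac1\pi\int_0^\infty\operatorname{Re}G_v(x,x)\,dy+\sum_r(-1)^rJ(r)v_{x+r}.$$
Let $v^\circ$ be the nearby single-defect potential. Moving the defect by one site if necessary, we may assume it has charge $+1$ and contains $x$. By symmetry, $R_{v^\circ}(x)$ is then independent of $x$.

Split the integral at $y=t_0u$ and $y=Yu$. The upper part contributes $O(u/Y)$ to $R_v-R_{v^\circ}$. The middle part, and the term containing $J-J_Y$, contribute $o(u)$ by $(*)$ and the closeness of $v$ to $v^\circ$. The lower part contributes $O(t_0u)$, because $G_{v^\circ}(x,x)=1/(2\sinh(\kappa-\theta))$ is bounded near $z=-u$.

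Thus $R_v=R_{v^\circ}+o(u)$, which is (d) with an undetermined coefficient of $\Delta q$. Flipping one site turns a $(-1)$-soliton into a $1$-soliton with $\Delta H=0$. So (12) determines the coefficient.

**2. Domain walls repel each other.** Regard $\sigma$ as a step function of $\xi=ux/2$. Its failure to be monotone is measured by
$$\Theta(\sigma)=\iiint_{\xi_1<\xi_2<\xi_3}e^{-4(\xi_3-\xi_1)}\,\mathbf 1[\sigma(\xi_1)=\sigma(\xi_3)\ne\sigma(\xi_2)].$$

*Let $s$ have $N=o(1/u)$ defects, all in an interval of length $\Lambda/u$. Let $s^\circ$ have at most one defect and agree with $s$ outside that interval. Then*
$$\Omega(s|s^\circ)\ge c\,u\,\Theta(\sigma)-o(u), \tag{19}$$
*where $c$ is independent of $\Lambda$ and the error is uniform for fixed $\Lambda$.*

*Reduction to the continuum.* If $\sigma$ has opposite limits at $\pm\infty$, at least $r$ pairs at distance $r$ are unequal. Hence in all cases $H_Y(\sigma)\ge H_Y(\sigma^\circ)$. By 1(b), the part $y\ge Yu$ is at least $-C\Lambda u/Y-o(u)$.

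For the rest put $\zeta=z/u$ and $\varkappa=\sqrt{1-\zeta^2}$, and let $\xi_j$ be the positions of the defects. Define $F^0$ by replacing $S_\pm$ in (10) with $S_0$, and $E^{d_j}$ with $\operatorname{diag}(e^{-2\varkappa(\xi_{j+1}-\xi_j)},1)$.

For $y/u$ in a compact subset of $(0,\infty)$ we have $S_\pm=S_0+O(u)$ and $E=1+O(u)$. Since $S_0^2=-1$, the product in (10) is $S_0^N$ times $O(\Lambda/u)$ factors of the form $1+O(u)$. Removing the $N$ corrections to $S_0$ therefore changes it by $O(Nu)=o(1)$. So $F_s-F^0(-1+iy/u)\to0$ uniformly.

The bound (17) controls small $y$. It also holds for the corresponding ratio of the functions $F^0$, since every step function is a limit of lattice configurations. It remains to bound $-\int_0^Y\log|F^0(-1+it)|\,dt$.

Let $B_{ij}=e^{-\varkappa|\xi_i-\xi_j|}$ and $\Sigma=\operatorname{diag}((-1)^j)$. Then
$$\mathcal J:=(-1)^N(F^0)^2=\det(1-\Sigma B/\varkappa)\det(1+\Sigma B/\varkappa).$$
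To see this, take $W=\operatorname{diag}(\chi,\chi^{-1})$ with $\chi^2=(1+\varkappa)/\zeta$, and $\mathsf n=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}$. One checks that
$$W^{\pm1}S_0W^{\pm1}=\pm(1\pm\mathsf n/\varkappa).$$
Use the two signs alternately in the product and expand in $\mathsf n$. This gives the principal minor expansions of the two determinants, and the powers of $\chi$ cancel between them.

The two determinants are those of the self-adjoint operators $-\partial^2\mp\sigma'$ at energy $-\varkappa^2$. So $\mathcal J$ has no zeros with $\operatorname{Re}\varkappa>0$ off the real axis. For real $\varkappa$ we have $\mathcal J=\prod_j(1-\beta_j^2/\varkappa^2)$, where the $\beta_j(\varkappa)>0$ are the moduli of the eigenvalues of $\Sigma B$.

*Monotonicity.* We claim that
$$\beta_j\le1,\qquad 0\le\frac{d\log\beta_j}{d\log\varkappa}<1. \tag{20}$$
Each eigenvalue gives a real decaying solution of $-\psi''+\varkappa^2\psi=g\sigma'\psi$ with $|g|=\varkappa/\beta_j$. First-order perturbation theory gives
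$$\frac{d\log\beta_j}{d\log\varkappa}=\frac{\int(\psi'^2-\varkappa^2\psi^2)}{\int(\psi'^2+\varkappa^2\psi^2)}<1.$$
The function $\phi=\psi'+g\sigma\psi$ is continuous. With $e^2=g^2-\varkappa^2$ it satisfies
$$(\psi\phi)'=\phi^2-e^2\psi^2,\qquad \psi'\phi-\psi\phi'=\psi'^2-\varkappa^2\psi^2 .$$
Integrating the first identity gives $e^2\ge0$, so $\beta_j\le1$. If $e=0$, then $\phi=0$ and the derivative in (20) vanishes.

Otherwise $\psi$ and $\phi$ have finitely many zeros. The function $\psi\phi\log|e\psi/\phi|$ is continuous and vanishes at infinity. Integrating its derivative gives
$$\int(\psi'^2-\varkappa^2\psi^2)=\int(e^2\psi^2-\phi^2)\log\left|\frac{e\psi}\phi\right|\ge0 .$$
This proves (20).

*The sum of squares.* Put $Q(\varkappa)=\sum_j\beta_j^2=\sum_{i,j}(-1)^{i-j}e^{-2\varkappa|\xi_i-\xi_j|}$. Integration by parts gives
$$Q=2\varkappa^2\iint e^{-2\varkappa|\xi-\xi'|}\mathbf 1[\sigma(\xi)\ne\sigma(\xi')]\le1+C\Lambda\varkappa .$$
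Differentiate the double sum, and write $|\xi_i-\xi_j|$ as an integral over the points between $\xi_i$ and $\xi_j$. The sum factorizes at each such point, and we obtain
$$Q'(\varkappa)=16\varkappa^2\iiint_{\xi_1<\xi_2<\xi_3}e^{-2\varkappa(\xi_3-\xi_1)}\mathbf 1[\sigma(\xi_1)=\sigma(\xi_3)\ne\sigma(\xi_2)]. \tag{21}$$
Thus $Q(\varkappa)-Q(1)\ge16\Theta$ for $\varkappa\ge2$.

*Conclusion.* Let $\varkappa_j\in(0,1]$ solve $\beta_j(\varkappa)=\varkappa$, with $\varkappa_j=0$ if there is no solution. By (20) the solution is unique and simple, and $\varkappa_j\le\beta_j(1)$. Write $\mathcal J=\mathcal J_1\mathcal J_2$ with $\mathcal J_1=\prod_j(1-\varkappa_j^2/\varkappa^2)$.

Each nontrivial factor of $\mathcal J_1$ has the form $(\zeta^2-e^2)/(\zeta^2-1)$ with $0\le e<1$. Its logarithmic integral along $\operatorname{Re}\zeta=-1$ is
$$\tfrac\pi2\left(|1-e|+|1+e|-2\right)=0.$$
The tails beyond height $Y$ add up to $O(Q(1)/Y)$.

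The function $\log\mathcal J_2$ is analytic in the slit $\zeta$-plane and real on $(-1,1)$. For $-1\le\operatorname{Re}\zeta\le0$ and $\operatorname{Im}\zeta\ge Y$, it is $O_\Lambda(1/Y)$. Indeed, there $|p^2+\varkappa^2|\ge c(p^2+|\varkappa|^2)$ for real $p$. So the Birman–Schwinger operator has squared Hilbert–Schmidt norm at most $CQ(|\varkappa|)/|\varkappa|^2$.

Cauchy's theorem now moves the integral to $\zeta=it$, with error $O_\Lambda(1/Y)$. There $\varkappa\ge1$, and (20) gives
$$-\log\mathcal J_2\ge\sum_j\frac{\beta_j(\varkappa)^2-\varkappa_j^2}{\varkappa^2}\ge\frac{Q(\varkappa)-Q(1)}{\varkappa^2}\ge0 .$$
The range $2\le t\le3$ alone contributes $c\Theta$. For $s^\circ$ we have $\mathcal J_2=1$. Letting $u\to0$ and then $Y\to\infty$ proves (19).

**3. On the scale $1/u$, the walls of a ground configuration are isolated.** *Given $R$ and $\delta$, the following holds for small $u$. On every interval of length $R/u$, the sequence $\sigma$ of a ground configuration agrees with a monotone sequence at all but $\delta/u$ sites.*

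First set $\sigma=1$ on an interval $I$ of length $3/u$. By 1(c),
$$\sum_{x<x'\in I}J(x'-x)\mathbf 1[\sigma_x\ne\sigma_{x'}]\le C/u.$$
Let $(x,x+1)$ be a defect in the first third of $I$. For each $2\le r\le1/u$, one of the pairs $(x,x+r)$ and $(x+1,x+r)$ is counted in this sum. Each pair arises from at most two defects. So there are $O(1/(u\log(1/u)))$ defects per length $1/u$, and point 2 applies.

Suppose the claim fails along a sequence $u\to0$. Translate the bad intervals to the origin, and pass to a weak-$*$ limit $\sigma_\infty:\mathbb R\to[-1,1]$.

The indicator in $\Theta$ is a polynomial that is affine in each of its three arguments. Thus $\Theta$ extends to functions with values in $[-1,1]$. Its restriction $\Theta_{[a,b]}$ to triples in $[a,b]$ is weakly continuous. Moreover, $\Theta$ vanishes only for monotone functions with values $\pm1$.

Replace $\sigma$ by constants on the two sides of $[a,b]$. The ground configuration property, 1(a) and (19) give $\Theta_{[a,b]}(\sigma_\infty)\le C$, uniformly in $a$ and $b$. Hence $\Theta(\sigma_\infty)<\infty$, and every limit of far translates of $\sigma_\infty$ has $\Theta=0$.

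We can therefore choose $a_j\to-\infty$ and $b_j\to\infty$ around which $\sigma_\infty$ tends to constants $\pm1$. Repeat the replacement with these constants. The second part of 1(a) gives $\Theta_{[a_j,b_j]}(\sigma_\infty)\to0$.

So $\sigma_\infty$ is monotone with values $\pm1$. Weak convergence to such a function implies local $L^1$ convergence, which is a contradiction.

**4. Every wall is a $k$-soliton.** *Given $R$, for small $u$ every ground configuration consists of $k$-solitons with all gaps at least $R/u$.*

*One wall.* Let $\sigma$ pass from $-1$ to $+1$ within an interval of length $1/u$; the other orientation is symmetric. Let $q$ be its charge. Call $x<x'$ an *inversion* if $\sigma_x>\sigma_{x'}$, and let $I_r$ count the inversions at distance $r$. There are $r+2I_r$ unequal pairs at distance $r$. Relative to a single step, the energy in 1(d) is therefore
$$K(\sigma)=4\sum_{r\ge1}J(r)I_r-\lambda q/2.$$
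Let $K_k$ be its value for a $k$-soliton. We claim that
$$K(\sigma)-K_k\ge c\,\#(\sigma), \tag{22}$$
where $\#(\sigma)$ is the least number of sites at which $\sigma$ differs from a $k$-soliton.

For odd $r$, the condition $\sigma_x\ne\sigma_{x+r}$ means $s_x=s_{x+r}$. Also $\sum_x(s_x+s_{x+r})/2=q$. Hence $2I_r\ge(|q|-r)_+$ for odd $r$. A $q$-soliton attains these bounds and has no inversions at even distances. Conversely, $I_2=0$ forces $\sigma$ to be a single soliton.

The resulting lower bound is convex in $q$ and tends to $H_q-\lambda q/2$ as $u\to0$. By the choice of $\lambda$,
$$K-K_k\ge c(|q-k|+I_2).$$
The right side is at least $c$ unless $\sigma$ is a $k$-soliton.

Next choose the single step closest to $\sigma$, and say it differs at $n_0$ sites. Consider a wrong site which is the $j$-th site from the step. By optimality of the step, at least half of these $j$ sites are correct. They form at least $j/2$ inversions with the wrong site, at distances less than $j$, and so contribute at least $c$. Therefore
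$$K-K_k\ge cn_0-C(1+|q-k|).$$
A suitable convex combination of the two bounds proves (22), since $\#(\sigma)\le n_0+|k|$.

By 1(d) and (12), we also obtain
$$2e_k=u-m-u^2(\tfrac14+\lambda k-2H_k)+o(u^2). \tag{23}$$

*Many walls.* We choose a small $\delta'$, then a much smaller $\delta$, then a large $R$, and finally a small $u$. Put $\ell=\delta'/u$.

Cut the line into cells of length about $1/u$ and apply point 3. In any $R$ consecutive cells, all but at most one have a definite sign up to $\delta/u$ sites. These signs change at most once, and an exceptional cell occurs only at the change. Put one step at each change. Then replace it by the $k$-soliton that fits $\sigma$ best within distance $1/u$.

This gives a configuration $\bar\sigma$ of $k$-solitons with gaps at least $R/(2u)$. The set $\mathcal W=\{x:\sigma_x\ne\bar\sigma_x\}$ has at most $C\delta/u$ points per length $1/u$. Let $n_*$ be the largest number of its points in an interval of length $\ell$. We show that $n_*=0$.

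Consider intervals $B$ of two kinds:

- centred at a soliton of $\bar\sigma$, with radius in $[4\ell,5\ell]$;
- centred at least $3\ell$ from all soliton centres, with radius in $[\ell,2\ell]$.

Flip the set $A=\mathcal W\cap B$, and put $Z_B=\sum_{x\in A,\,x'\in\mathcal W\setminus B}J(x-x')$. In both cases we shall find
$$0\le\Omega(s'|s)/u^2\le-c|A|+CZ_B. \tag{24}$$

For the first kind, keep $\sigma$ in $B$ and continue it by the single soliton of $\bar\sigma$. For this configuration $\#=|A|$. Indeed, a soliton centred within $2\ell$ fits no better, by the choice of $\bar\sigma$, and a more distant one differs at more than $\ell$ sites.

The continuation changes $\Delta H$ by at most $CZ_B+Ce^{-cR}|A|$. Also 1(d) applies, with distances $O(\delta'+\delta+e^{-cR})$. So (22) gives (24).

For the second kind, each $x\in A$ gains at least $c\log(\delta'/C\delta)$ from the correct sites within distance $\ell/2$. It loses at most $C\log(1/\delta')$ to more distant sites, and $C$ to the error in 1(c). The remaining losses are bounded by $CZ_B$. This gives (24) for small $\delta$.

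Now average over the radius of $B$. A pair at distance $r$ is separated with probability at most $Cr/\ell$, and $rJ(r)\le Ce^{-cur}$. So some radius has $Z_B\le Cn_*\delta/\delta'$.

Every interval of length $\ell$ lies in all the intervals $B$ with a suitable centre. Thus (24) gives $n_*\le C(\delta/\delta')n_*$, and so $n_*=0$.

**5. Solitons keep a gap open at the Fermi level.** Call a configuration *admissible* if it consists of $k$-solitons with all gaps at least $d_0$, where $d_0\ge R/u$ and $R$ is large. We work with finitely many solitons and pass to the limit by continuity.

With $|k|=2h+1$ and $S=S_{\operatorname{sgn}k}$, one soliton has the matrix $\mathsf S=(-1)^hS(ES)^{2h}$. Its off-diagonal entries are opposite, because the product is palindromic. Put $\mathsf f=\mathsf S_{22}$. The soliton acts by
$$r\mapsto\varrho+\frac{\tau r}{1-\varrho r},\qquad \varrho=\mathsf S_{12}/\mathsf f,\quad\tau=e^{-4h\kappa}/\mathsf f^2. \tag{25}$$

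In the strip $|\operatorname{Re}z|\le3u/4$, the matrix $S_0$ is bounded and $S=S_0+O(u)$. Also $[S_0,E]=O(u)$, since $(1-e^{-2\kappa})\cosh\theta=ue^{-\kappa}$. Hence $\mathsf S=S_0E^{2h}+O(u)$.

By Rouché's theorem, $\mathsf f$ has one zero $\varepsilon$ in the strip. It is real and $O(u^2)$. Cauchy's estimate then gives, for $|\operatorname{Re}z|\le u/2$,
$$\mathsf f=\frac{\varepsilon-z}{\sqrt{u^2-z^2}}(1+O(u)),\qquad(\varepsilon-z)\varrho=-u\left(1+O(u+|z|)\right). \tag{26}$$
In this smaller strip, $\operatorname{Re}\kappa\ge0.4u$ and $|\operatorname{Im}\kappa|\le\pi/4$.

Fix a small $a>0$, chosen in point 6. For $-u/2\le\operatorname{Re}z\le\varepsilon-a/d_0$, we have $|\varrho|+|\tau|^{1/2}\le\Lambda_0:=Cud_0/a$. By induction, the value $r_i$ entering each soliton is $O(\Lambda_0e^{-0.8ud_0})$. Hence, for $N$ solitons,
$$F_s=\pm\mathsf f^N\prod_i(1-\varrho r_i)\ne0 .$$

It remains to treat real $z\in[-u+u^2/8,-u/2]$. Put $t=1/\cosh\theta$, so that $t^2\ge cu$, and let $b=\sqrt{1-t^2}\ge1/2$. Here $S-S_0$ and $[S_0,E]$ are still $O(u)$, while $\|S_0\|\le2/t$. Thus
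$$SES=-1+O(u/t),\qquad \mathsf S=S_0(1+O(u/t)),\qquad u/t\le C\min(t,\sqrt u).$$
Moreover
$$S_0(r)=-1-\frac{(1-b)(1-r)}{r+b},\qquad 1-b\le t^2.$$

Suppose the incoming $r$ lies in $[-e^{-Rt/2},0]$. After the $O(u/t)$ correction we have $r+b\ge0.3t$; check $Rt\ge4$ and $Rt\le4$ separately. So the outgoing value lies in $[-1-Ct,-1]$. The next gap multiplies it by at most $e^{-0.9Rt}$, which returns it to $[-e^{-Rt/2},0]$. No denominator vanishes, so $F_s\ne0$.

Thus admissible configurations have no spectrum in $(-u+u^2/8,\ \varepsilon-a/d_0)$. The logarithm of $\prod_i(1-\varrho r_i)$ is real on this interval. Its line of integration may therefore be moved anywhere in it.

By (26), $\arg\mathsf f$ changes by $-\pi/2$ along such a line. Together with (23), this shows that $e_k=(m_k-m)/2$, with $m_k$ as in the Theorem. In particular the range $|m-m_k|\le u^4$ lies inside (14).

On the line $\operatorname{Re}z=-u/2$ both $\varrho$ and $\tau$ are bounded. Using this line, we get
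$$\mathcal E(s)=Ne_k+\sum_i\varphi(d_i,d_{i+1},\dots),\qquad\varphi=-\frac1\pi\int_0^\infty\log|1-\varrho r_i|\,dy, \tag{27}$$
where the $d_i$ are the gaps and $\varphi$ does not depend on $m$. By (25), $|\varphi|\le Cue^{-0.8ud_1}$. Changing the gaps after the $l$-th changes $\varphi$ by at most
$$C^{l+1}u\,e^{-0.8u(d_1+\dots+d_l+d^*)}, \tag{28}$$
where $d^*$ is the smaller of the old and new values of $d_{l+1}$. The pair potential is $V(d)=\varphi(d,\infty)$.

**6. The exchange inequality.** *Let $s$ and $s'$ be admissible and agree on an interval $I$. In $s'$, let $I$ be the stretch between two solitons, and let all its gaps be at most $7d_0$. In $s$, let the first solitons beyond the two ends of $I$ be farther away, by $\Delta_1,\Delta_2\in\{2,4,\dots,\infty\}$. Assume $u\Delta_j\ge e^{-ud_0/2}$. Then, for a cut in $I$,*
$$X(s,s')\le-c(I,u,d_0)<0.$$
*Furthermore,*
$$V(d)\ge c\,u\,e^{-1.1ud}\qquad\text{for all }d\ge R/u. \tag{29}$$

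We work in the strip $-u/2\le\operatorname{Re}z\le\varepsilon-a/d_0$. Here $o(1)$ refers to $R\to\infty$ and $u\to0$.

*A formula for $X$.* Let $r_L,r'_L$ be the left coordinates at the first site of $I$, and let $r_R,r_R'$ be the right coordinates at its last site. By (25),
$$r_L'-r_L=e^{-2\kappa}\left[\varrho\,(1-e^{-2\kappa\Delta_1})+O(\Lambda_0^3e^{-0.8ud_0})\right],$$
and similarly on the right.

Let $\mathcal T$ be the Möbius map that carries the left coordinate from the first site of $I$ to the last but one. Cutting at the last bond of $I$, we have $X=-\pi^{-1}\int\log|1+Z|\,dy$. Here $Z$ is small and
$$Z=(\mathcal Tr_L'-\mathcal Tr_L)(r_R'-r_R)(1+o(1)).$$
By (11), the pole of $\mathcal T$ is the reciprocal of a coordinate of size $O(\Lambda_0e^{-0.8ud_0})$. So $\mathcal T'$ is constant on $|r|\le2\Lambda_0$ up to a factor $1+o(1)$, however long $I$ is.

Let $\Pi(z)=\det(\mathsf h_{I^\circ}-z)$, where $I^\circ$ is $I$ without its end sites. In the variable $M$, the derivative of the same map at $M=0$ is exactly $\Pi^{-2}$. Converting by (8) gives
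$$\mathcal T'=\Pi^{-2}e^{\pm2\theta}(1+e^{-2\kappa})^{-2}(1+o(1)). \tag{30}$$
Put $p(z)=(\varepsilon-z)\Pi(z)$. This polynomial has only real roots.

*Choice of the line.* For real $z=x$, the chain rule, (26) and (30) give
$$p(x)^{-2}=u^{-2}\prod_{\text{gaps of }I}c_i(x)\frac{u^2}{(\varepsilon-x)^2}e^{-2\kappa(x)d_i},$$
with each $c_i$ between two positive constants.

Every factor is larger at $-u/2$ than at $-u/4$, if $R$ is large. Every factor is also larger at $\varepsilon-a/d_0$ than at $\varepsilon-1/d_0$, if $a$ is small; here we use $d_i\le7d_0$. So $p^{-2}$ has an interior minimum $x_*$, and we integrate along $z=x_*+iy$.

Let the roots of $p$ be $x_*+t_j$. Then $\sum1/t_j=0$. Put $\Gamma^2=\sum t_j^{-2}$. The eigenvalues of $\mathsf h_{I^\circ}$ are within $u$ of the free ones, so at least $cR$ roots have $|t_j|\le3u$. Hence $u\Gamma\ge c\sqrt R$.

*Positivity.* The function
$$\Phi(y)=\frac{p(x_*)^2}{p(x_*+iy)^2}=\prod_j(1-iy/t_j)^{-2}$$
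is the characteristic function of a sum of independent multiples of exponential variables. This sum has a log-concave density, mean $0$ and variance $2\Gamma^2$. A log-concave density with mean $0$ and variance $1$ is at least $1/8$ at the origin [15, Lemma 5.5]. Therefore
$$\operatorname{Re}\int_0^\infty\Phi\,dy\ge c/\Gamma .$$
Among the roots with $|t_j|\le3u$, set aside the two farthest from $x_*$. This gives
$$|\Phi(y)|\le(1+\Gamma^2y^2/2)^{-1}(1+y^2/9u^2)^{-2}.$$

Let $w_j=1-e^{-2\kappa(x_*)\Delta_j}$, so that $w_j\ge c\min(1,u\Delta_j)$. The hypothesis on $\Delta_j$ makes $\Lambda_0^3e^{-0.8ud_0}/w_j=o(1)$. Combining (26) and (30), we obtain
$$\log(1+Z)=u^2w_1w_2\,p(x_*)^{-2}\,\Phi(y)\Psi(y).$$
Here $|\Psi|\le C(1+y/u)^4$ for all $y$. For $y\le\delta u$ we have $\Psi=\Psi_*+O(\delta)+o(1)$, with a constant $\Psi_*\in[c,C]$. Consequently
$$\int_0^\infty|\Phi|\,|\Psi-\Psi_*|\,dy\le\frac{C}{\Gamma}\left(\delta+o(1)+\frac1{\delta u\Gamma}\right).$$
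Taking $\delta$ small and then $R$ large yields
$$-X\ge c\,u^2w_1w_2\,p(x_*)^{-2}/\Gamma>0.$$

For (29), let $s$ be the checkerboard and let $s'$ have two solitons with gap $d=d_0$. Then $X=-V(d)$ and $u^2p(x_*)^{-2}\ge ce^{-ud}$. In this case $\mathsf h_{I^\circ}^2=T^2+u^2$, so $\Gamma^2\le Cd^2+Cd/u\le Cd^2$. Thus $V(d)\ge ce^{-ud}/d$, which implies (29).

**7. The ground state is unique and most homogeneous.** Put $\eta=-e_k=(m-m_k)/2$. By point 4, every ground configuration is admissible.

Suppose such a configuration has at least two solitons, and let $d$ be its smallest gap. Remove the two solitons bordering that gap. By (27), (28) and $V>0$, the energy changes by at most
$$2\eta-V(d)+Cue^{-1.6ud}.$$
So (29) forces $\eta\ge cue^{-1.1ud}$. For $\eta\le0$ there is thus at most one soliton, and the only ground state is the checkerboard.

Now let $0<\eta\le u^4/2$, and put $\mathcal L=\log(u/\eta)\ge3\log(1/u)$. The last inequality for $\eta$ shows that all gaps are at least $0.8\mathcal L/u$.

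A stretch without solitons that is longer than $5\mathcal L/u$ could take two new ones, with gaps at least $1.6\mathcal L/u$. This would change the energy by at most $-2\eta+Cue^{-1.28\mathcal L}<0$. Hence
$$0.8\,\mathcal L/u\le d_i\le5\,\mathcal L/u. \tag{31}$$
With $d_0=0.75\mathcal L/u$, all the size conditions in point 6 hold.

Write $d_i=2a_i+1$. Take two ergodic ground states, possibly equal. Suppose their supports contain strings of $a_i$ of equal length whose sums differ by at least $2$, and choose a shortest such pair.

If the length is one, the two entries differ by at least $2$. Otherwise, comparing proper prefixes and suffixes shows that the strings are
$$(a+1,\mathbf c,b+1)\quad\text{and}\quad(a,\mathbf c,b),$$
with a common, possibly empty, middle part $\mathbf c$.

In both cases the configurations can be aligned as in point 6, so $X<0$. By continuity this persists for all extensions of two finite words, and it contradicts (5).

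Therefore, across all ground states, the sums of $l$ consecutive $a_i$ take at most two consecutive values for each $l$. All ergodic ground states then have the same mean $\omega$. By the Morse–Hedlund classification of balanced sequences [16], the only stationary law with this property and mean $\omega$ is the one defining $P_{k,\omega}$.

Let $\bar\varphi(\omega)$ be the mean of $\varphi$ per soliton in this state, and let $f_{\rm cb}$ be the checkerboard value of $f$. By (27),
$$f(P_{k,\omega})=f_{\rm cb}+\frac{\bar\varphi(\omega)-\eta}{|k|+2\omega}. \tag{32}$$
Since $\partial_mf=\rho_e-\frac12$, we get $\rho_e=\frac12-\frac n2$. The Fermi level lies in the gap found in point 5. This proves (i).

Uniqueness and compactness make $n(m)$ continuous, and concavity of $f_{\min}$ makes it nondecreasing. It vanishes at $m_k$. At $m=m_k+u^4$, (31) gives
$$\frac n2\ge(1-o(1))\frac U{60\log(1/U)} .$$
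Every intermediate density is attained, which proves (iii).

**8. The devil's staircase is complete.** First let $\omega=p/q$ lie inside the range, and let it be attained at $\eta$. For small $t>0$, the states $P_\pm=P_{k,\omega\pm t}$ are ground states at some values $\eta_\pm$.

In $P_\pm$, strings of $q$ consecutive $a_i$ with sum $p\pm1$ have frequency $qt$. Each pair of such strings contains a shortest pair as in point 7, and there are only finitely many possibilities. So point 6 and (5) give, at $\eta$,
$$f(P_+)+f(P_-)-2f_{\min}\ge c't,$$
with $c'>0$ independent of $t$.

On the other hand, $P_\pm$ is optimal at $\eta_\pm$. By (32), this gives $f(P_\pm)-f_{\min}\le Ct|\eta_\pm-\eta|$ at $\eta$. Thus $|\eta_+-\eta|+|\eta_--\eta|$ stays bounded below as $t\to0$. By continuity, $\omega$ is attained on an interval of positive length.

It remains to show that these intervals have full measure. By (28), $\varphi=\sum_l\varphi_l$, where $\varphi_l$ depends on $l$ gaps and $|\varphi_l|\le C2^{-l}$.

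The frequencies of strings of length $l$ in $P_{k,\omega}$ are the lengths of the arcs cut from the circle by the points $-j\omega$, $0\le j\le l$. They are piecewise linear in $\omega$, with slopes at most $l$ in modulus. Their corners lie at fractions with denominator at most $l$.

So the second derivative of the mean of $\varphi_l$ is an atomic measure on the rationals. On a bounded interval its total variation is $O(l^42^{-l})$. Summing over $l$ shows that $\bar\varphi''$ is also an atomic measure on the rationals.

If an irrational $\omega$ minimizes (32), then
$$\eta=\bar\varphi(\omega)-(\omega+|k|/2)\,\bar\varphi'(\omega).$$
The derivative of the right side is $-(\omega+|k|/2)\bar\varphi''$. So the right side is a pure jump function of locally bounded variation, with jumps only at rationals. It maps the irrationals to a set of measure zero. This proves (ii) and completes the proof of the Theorem. ∎

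**9. Scope of the result.** The Theorem establishes the families $[p/q]_{h/k}$ and their adjoints for every odd $k$, with one bound on $U$ for all periods in the stated range of densities. It adds their quasiperiodic members and the complete staircase. It also shows that the checkerboard domain has an edge given exactly by $e_k=0$, so the number of its edges grows without bound as $U\to0$.

The threshold $U_0$ comes from a compactness argument and is not explicit. We have not determined the ground states between neighbouring lines (6), or on these lines farther from half filling. The phases with $\rho_e=1/2$ that [1] reports at intermediate coupling are also not covered.
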